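# Cofree objects, rectification and the fundamental theorem for homotopy coherent coalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We use the Sweedler theory of Anel and Joyal to study E₁-coalgebras in the derived ∞-category of a field. The cofree E₁-coalgebra on any complex is Sweedler's classical cofree coalgebra. Strict dg coalgebras model all coconnective E₁-coalgebras and all those with finite-dimensional homology. Just outside these classes there are E₁-coalgebras with no strict model. Finally, the fundamental theorem of coalgebras fails: there is a nonzero E₁-coalgebra that receives no map from any nonzero finite-dimensional one.

## 1. Introduction

Let k be any field. Complexes are unbounded and homologically graded. Coalgebras are coassociative and counital, and are not assumed conilpotent or coaugmented. Let 𝒟 be the derived ∞-category of k, and put

$$\mathcal C=\mathrm{Alg}(\mathcal D^{op})^{op},\qquad \mathcal S=\mathrm{dgCoalg}[\text{quasi-isomorphisms}^{-1}].$$

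Thus 𝒞 is the ∞-category of E₁-coalgebras, and there is a canonical functor Φ: 𝒮 → 𝒞. Call an object *finite* if its total homology is finite-dimensional. Call it *rectifiable* if it lies in the essential image of Φ.

Sweedler theory [AJ] treats non-conilpotent dg coalgebras by means of the cofree coalgebra T^∨ and the Sweedler dual. It starts from the fundamental theorem of coalgebras: every dg coalgebra is a union of finite-dimensional ones. Homotopy theory is not considered in [AJ]. We apply its methods to three questions.

1. What is the cofree E₁-coalgebra on a complex?
2. Is every E₁-coalgebra rectifiable, and on which natural classes is Φ an equivalence?
3. Is 𝒞 generated under colimits by finite coalgebras? Is it compactly generated?

### Previous results

Péroux formulated the rigidification problem for coalgebras in [P1]. He showed that rigidification fails for spectra. Using work of Soré, he showed that it cannot hold for both simplicial modules and connective chain complexes.

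In [P2] he proved that 𝒞 is presentable and noted that compact generation is not guaranteed. *Assuming* compact generation, he expressed cofree coalgebras as filtered colimits of ∞-categorical Sweedler duals of free algebras.

Petersen, Roca i Lucio and Yalin [PRY1] proved that A∞-coalgebras model 𝒞, following a conjecture of Le Grignou and Lejay [LL]. They point out that no workable description of the cofree A∞-coalgebra is available. They also note that Koszul duality rectifies sufficiently connective coalgebras.

In [PRY2] they state that dg coalgebras do not present 𝒞. For conilpotent coalgebras, they give counterexamples to the full faithfulness of some comparison functors. They also prove a full faithfulness theorem for bar constructions of homotopy complete algebras; see also Heuts [He].

Accordingly, I do not claim as new the bare statement that Φ is not an equivalence. To my knowledge, Questions 1 and 3 were open, as was the essential surjectivity of Φ.

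### New results

**Theorem A.** For every complex V, the map p: T^∨V → V exhibits Φ(T^∨V) as the cofree E₁-coalgebra on V.

**Theorem B.** Φ restricts to an equivalence between the full subcategories of 𝒮 and 𝒞 defined by any one of the following conditions on homology:

1. Hₙ = 0 for n > 0;
2. H is finite-dimensional;
3. Hₙ = 0 for n < 0, dim H₀ = 1, and every Hₙ is finite-dimensional.

Parts (1) and (2) involve no conilpotence. Part (3) overlaps with conilpotent Koszul duality [He, PRY2], and is included because it has the same proof as (2). The next theorem shows how little these hypotheses can be relaxed.

**Theorem C.** There are non-rectifiable E₁-coalgebras of each of the following kinds:

- (a) the homology lies in degrees 0 and 1, and dim H₁ = 1;
- (b) the homology lies in degrees ≥ 0, every Hₙ is finite-dimensional, and dim H₀ = 2;
- (c) the homology lies in degrees ≥ 0, and dim H₀ = dim H₁ = 1.

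**Theorem D.** There is a nonzero C ∈ 𝒞, with homology of countable dimension in degrees ≥ 0, having the following property. If E is finite or rectifiable and there is a map E → C, then E ≃ 0.

Consequently 𝒞 is not generated under colimits by the finite and the rectifiable coalgebras, and 𝒞 is not compactly generated.

### Sources of the methods

The key input for Theorem A is the computation in [AJ] of the universal coderivation of T^∨V. Pro-objects are used to study coalgebras in [BB], [He] and [PRY1]. Proposition 5.1 is in the spirit of the compact generation results of [Po] and [GL]. The existence part of B(2) is close to Pridham's Tannakian reconstruction [Pr].

The counterexamples use completions in infinitely many variables, whose bad behaviour is also exploited in [He]. The last step of Theorem D is the standard Jacobian bound on the strength of a polynomial, as in [AH].

## 2. Quoted results

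We use the following facts from [AJ, §§1.3, 2.1–2.3, 5.2]. They hold in both the graded and the dg setting.

**(S1)** Every coalgebra is the directed union of its finite-dimensional subcoalgebras. The forgetful functor U has a right adjoint T^∨, which preserves filtered colimits.

**(S2)** Let T be a coalgebra. Coderivations from T-bicomodules to T are represented by coker(Δ: T → T⊗T), and the universal coderivation is induced by ε⊗1 − 1⊗ε. If T = T^∨V, composition with p identifies coderivations N → T with linear maps N → V. So coderivations are then also represented by T⊗V⊗T.

**(S3)** The functor E ↦ E\* from coalgebras to the opposite of the category of algebras has a right adjoint Q ↦ Q^∨. Here Q^∨ ⊂ Q\* is the union of the spaces (Q/J)\*, where J runs over the (dg) ideals of finite codimension.

If V has zero differential, then T^∨V is the graded cofree coalgebra with zero differential. Indeed, let g be the graded coalgebra map lifting a chain map E → V. Then gd is a coderivation with pgd = 0, so gd = 0.

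We also use the following homotopical facts.

**(H1)** The category dgCoalg has a combinatorial model structure whose cofibrations are the injections and whose weak equivalences are the quasi-isomorphisms [HKRS, LL, MR].

Hence T^∨ is right Quillen. It preserves all quasi-isomorphisms and induces the right adjoint of U: 𝒮 → 𝒟. For a small category I, the localization of Fun(I, dgCoalg) is Fun(I, 𝒮) [HA, 1.3.4.25].

The usual model category of dg algebras presents Alg(𝒟) [HA, 7.1.4.6]. The ∞-category 𝒞 is presentable, and U: 𝒞 → 𝒟 is conservative and preserves colimits [P2].

**(H2)** Let R and A be algebras in a presentably monoidal ∞-category. Then Map_Alg(R, A) is, naturally in R, the fibre over A of the forgetful functor from (R,A)-bimodules to right A-modules [HA, §4.7.1].

**(H3)** Let 𝒳 → 𝒴 be a functor over 𝒵. Suppose that 𝒳 and 𝒴 have totalizations. Suppose that both functors to 𝒵 are conservative, preserve totalizations and have right adjoints. If 𝒳 → 𝒴 commutes with these right adjoints via the canonical map, then it is an equivalence [HA, dual of 4.7.3.16].

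When forming Ind- or Pro-categories, we restrict to complexes of dimension below a sufficiently large cardinal. Monoidal structures extend to these categories [HA, 4.8.1.14].

## 3. The cofree E₁-coalgebra

**Lemma 3.1.** Let V be a graded vector space, let T = T^∨V, and let (M, ρ) be a graded left T-comodule. Then the sequence

$$0\to M\xrightarrow{\rho}T\otimes M\xrightarrow{\delta}T\otimes V\otimes M\to0,\qquad \delta=(1\otimes p)\Delta\otimes1-1\otimes(p\otimes1)\rho,$$

is exact. Hence (ε⊗1, δ): T⊗M → M ⊕ (T⊗V⊗M) is bijective.

*Proof.* By (S2) we have coker Δ ≅ T⊗V⊗T. The isomorphism is induced by the bicomodule map T⊗T → T⊗V⊗T that coextends ε⊗p − p⊗ε, and this map is −δ. This proves exactness for M = T.

For M = T, the retraction ε⊗1 splits the sequence as right comodules. So it stays exact after cotensoring with any M. The last assertion follows from (ε⊗1)ρ = 1. ∎

**Proof of Theorem A.** By (H1) we may assume that V has zero differential. Put T = T^∨V.

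Let ℰ = Ind(𝒟^op), a stable presentably monoidal ∞-category. The Yoneda functor h: 𝒟^op → ℰ is exact, monoidal and fully faithful. Put W = hV and G = hT, and let

$$F=\bigoplus_{n\ge0}W^{\otimes n}$$

be the free algebra on W in ℰ. The map p induces an algebra map F → G.

For C ∈ 𝒞 and A = hC, the map Map_𝒞(C, ΦT) → Map_𝒟(C, V) is the restriction map

$$\mathrm{Map}_{\mathrm{Alg}(\mathcal E)}(G,A)\longrightarrow \mathrm{Map}_{\mathrm{Alg}(\mathcal E)}(F,A).\tag{1}$$

We must show that (1) is an equivalence.

*Step 1: a resolution.* Every left F-module M sits in a cofibre sequence of left F-modules

$$F\otimes W\otimes M\xrightarrow{\ \partial\ }F\otimes M\to M.$$

Here ∂ is right multiplication by W on F minus the action of W on M. The composite is canonically null.

The map M ⊕ (F⊗W⊗M) → F⊗M given by the unit and ∂ is unitriangular for tensor length, so it is an equivalence. It follows that the induced map from the cofibre of ∂ to M is an equivalence.

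Tensoring with G shows that the unit M → G⊗_F M is an equivalence if and only if

$$M\oplus(G\otimes W\otimes M)\to G\otimes M\tag{2}$$

is an equivalence.

*Step 2: modules coming from coalgebras.* Let C′ ∈ 𝒞 and let f: C′ → V be any map in 𝒟. It defines an algebra map F → hC′, making M = hC′ a left F-module. For this module, (2) is the image under h of

$$\big(\varepsilon\otimes1,\ (1\otimes p)\Delta\otimes1-1\otimes(f\otimes1)\Delta\big):\ T\otimes C'\to C'\oplus(T\otimes V\otimes C').\tag{3}$$

Since k is a field, H(C′) is an ordinary graded coalgebra. The map H(f) lifts to a coalgebra map H(C′) → T. This makes H(C′) a left T-comodule with (p⊗1)ρ = (H(f)⊗1)Δ.

By Lemma 3.1, (3) is bijective on homology. So hC′ → G⊗_F hC′ is an equivalence.

*Step 3: conclusion.* Take C′ = ΦT and f = p in Step 2. It follows that multiplication G⊗_F G → G is an equivalence.

Hence restriction from (G,A)-bimodules to (F,A)-bimodules is fully faithful. Its essential image consists of those M for which M → G⊗_F M is an equivalence.

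By (H2), the map (1) is therefore an inclusion of components. Its image consists of the maps F → A for which A → G⊗_F A is an equivalence. By Step 2 with C′ = C, every map F → A has this property. ∎

**Corollary 3.2.** The cofree functor L: 𝒟 → 𝒞 satisfies H(LV) ≅ T^∨(HV), naturally in V. It preserves filtered colimits. Every compact object of 𝒞 is finite.

*Proof.* The counit induces a natural map of graded coalgebras H(LV) → T^∨(HV). It is bijective by Theorem A. Both H and T^∨ preserve filtered colimits, so L does too. Its left adjoint U therefore preserves compact objects. ∎

In particular, Péroux's filtered colimit formula for L holds, although Theorem D shows that his hypothesis fails.

## 4. Coconnective coalgebras

Write 𝒮≤0, 𝒞≤0 and 𝒟≤0 for the full subcategories on objects with no homology in positive degrees.

For a dg coalgebra E, the subspace E_{>0} + dE₁ is a dg coideal. So the quotient τE is a dg coalgebra. The functor τ is left adjoint to the inclusion of the category dgCoalg≤0 of coalgebras concentrated in degrees ≤ 0. Both functors preserve quasi-isomorphisms. With (H1), this shows that Fun(I, 𝒮≤0) is the localization of Fun(I, dgCoalg≤0).

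If V is concentrated in degrees ≤ 0, then p factors through τT^∨V. Hence so does the identity of T^∨V, and T^∨V is concentrated in degrees ≤ 0.

**Lemma 4.1.** The ∞-category 𝒮≤0 has totalizations, and U: 𝒮≤0 → 𝒟≤0 preserves them.

*Proof.* For a cosimplicial object X of dgCoalg≤0, let Tot X be the total complex of its conormalization:

$$(\mathrm{Tot}\,X)_j=\bigoplus_{m\ge0}(N^mX)_{j+m}.$$

Each of these sums is finite. So Tot computes the homotopy limit of the underlying complexes, and it preserves levelwise quasi-isomorphisms.

The dual Eilenberg–Mac Lane shuffle map Tot(X⊗Y) → Tot X ⊗ Tot Y is coassociative and counital. Hence Tot X is naturally a dg coalgebra. If cE is the constant cosimplicial object on E, then Tot cE = E.

Consider the bicosimplicial coalgebra X([n]⋆[m]) = X^{n+1+m}. Let (PX)ⁿ be its Tot in the variable m. The inclusions of [n] and [m] in the join give natural maps of cosimplicial coalgebras

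$$X\xrightarrow{\ \alpha\ }PX\xleftarrow{\ \beta\ }c\,\mathrm{Tot}\,X.$$

For fixed n, the coaugmented object Xⁿ → X([n]⋆[•]) has an extra codegeneracy. So α is a levelwise quasi-isomorphism. The same argument with n and m exchanged shows that Tot β is a quasi-isomorphism. If X is constant, then α and β are identities.

On Fun(Δ, 𝒮≤0) we thus obtain a natural transformation e = α⁻¹β from c Tot to the identity. It is an equivalence on constant objects, and it becomes an equivalence after applying c Tot. By the dual of [HTT, 5.2.7.4], e is a coreflection onto the constant diagrams.

The functor c is fully faithful because Δ is weakly contractible. So e exhibits Tot X as the limit of X. The same construction for complexes shows that U(e) is also a limit cone. ∎

**Proof of Theorem B(1).** For a cosimplicial object of 𝒟≤0, the fibre of Tot → Totₙ has homology in degrees ≤ −n−1, and Totₙ is a finite limit. Tensoring with an object of 𝒟≤0 preserves finite limits and preserves this bound. It therefore preserves totalizations.

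By the dual of [HA, 3.2.3.1], 𝒞≤0 has totalizations and U preserves them. Lemma 4.1 gives the same for 𝒮≤0. Both forgetful functors are conservative. By Theorem A, their right adjoints are T^∨ and ΦT^∨. Now apply (H3). ∎

## 5. Finite coalgebras

A *cell algebra* is a dg algebra Q = (T(X), d) with a well-ordered homogeneous basis of X, such that the differential of each generator involves only earlier generators. Cell algebras are cofibrant, and every dg algebra is quasi-isomorphic to one.

Regard Q\* as a left dg Q-module. Then Hom_Q(M, Q\*) = M\* for every module M. So Q\* is injective as a graded module, and Hom_Q(−, Q\*) preserves quasi-isomorphisms.

By (S3), Q^∨ is the union of the finite-dimensional dg submodules of Q\*. It contains every finite-dimensional graded submodule K, because K + dK is a dg submodule.

Call a dg module *locally finite* if it is the union of its finite-dimensional dg submodules.

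**Proposition 5.1.** Let Q = (T(X), d) be a cell algebra. Suppose that N → Q\* is a quasi-isomorphism of dg modules, that N is locally finite, and that every homogeneous linear map X → N has finite rank. Then the inclusion Q^∨ → Q\* is a quasi-isomorphism.

*Proof.* The map N → Q\* factors through Q^∨. It suffices to show that H(N) → H(Q^∨) is surjective.

Let M be a finite-dimensional dg module, and put ΩM = ker(Q⊗M → M). As a graded module, ΩM ≅ Q⊗X⊗M. The cell filtration makes ΩM semifree. Hence the complex

$$\mathsf R(M,K)=\mathrm{fib}\big(\mathrm{Hom}_k(M,K)\to \mathrm{Hom}_Q(\Omega M,K)\big)$$

computes RHom_Q(M, K). Here fib denotes the shifted mapping cone.

For locally finite K, let Rᶠ(M, K) be the union of the complexes R(M, K′), where K′ ⊂ K runs over the finite-dimensional dg submodules. The hypotheses on N give Rᶠ(M, N) = R(M, N). So Rᶠ(M, N) → R(M, Q\*) is a quasi-isomorphism.

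We claim that the map

$$\mathrm{Hom}_k(M,Q^\vee)\to\bigcup_{K'\subset Q^\vee}\mathrm{Hom}_Q(\Omega M,K')\tag{4}$$

is surjective. Its cokernel is the colimit over K′ of the groups Ext¹(M, K′), computed in graded modules.

A homogeneous class is represented by an extension K′ ⊂ P whose quotient is a shift of M. The inclusion K′ → Q\* extends to P, because Q\* is injective. The image of P is finite-dimensional, so it lies in a finite-dimensional dg submodule K″ ⊂ Q^∨. The class then vanishes in Ext¹(M, K″), which proves the claim.

The kernel of (4) is Hom_Q(M, Q^∨) = Hom_Q(M, Q\*), and this computes RHom_Q(M, Q\*). So Rᶠ(M, Q^∨) → R(M, Q\*) is a quasi-isomorphism. By two-out-of-three, so is

$$\mathsf R^f(M,N)\to \mathsf R^f(M,Q^\vee).$$

Now let ζ ∈ Q^∨ be a cycle. Choose a finite-dimensional dg submodule M ⊂ Q^∨ containing ζ. The inclusion of M is a cycle of Rᶠ(M, Q^∨), so it is homologous to a cycle coming from Rᶠ(M, N).

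Project this relation to Hom_k(M, Q^∨). It says that the inclusion is chain homotopic to a chain map factoring through N. Hence [ζ] lies in the image of H(N). ∎

**Corollary 5.2.** The map Q^∨ → Q\* is a quasi-isomorphism in each of the following cases:

- Q is a cell algebra with finite-dimensional homology;
- Q is a cell algebra with generators in degrees ≤ −1 and degreewise finite-dimensional homology.

*Proof.* Put N = H(Q\*), with zero differential. Since Q is cofibrant, homotopy transfer gives N a strict dg Q-module structure that is isomorphic to Q\* in the derived category. This isomorphism is represented by a module map N → Q\*, because Hom_Q(−, Q\*) preserves quasi-isomorphisms.

In the first case N is finite-dimensional, so Proposition 5.1 applies.

In the second case N lies in degrees ≥ 0, and each N_{≤n} is a finite-dimensional submodule. A linear map X → N of degree n lands in N_{≤n}. So Proposition 5.1 applies again. ∎

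**Proof of Theorem B(2) and B(3).** Among complexes with degreewise finite-dimensional homology, linear duality is a monoidal anti-equivalence between those bounded below and those bounded above. It identifies the given subcategory of 𝒞 with 𝒜^op, where 𝒜 ⊂ Alg(𝒟) is defined by the dual condition on homology.

It therefore suffices to show that E ↦ E\* is an equivalence from the given subcategory of 𝒮 to 𝒜^op.

Duality takes injections to surjections and preserves quasi-isomorphisms. So (S3) is a Quillen adjunction. Its derived right adjoint sends A to Q^∨, where Q is any cell model of A.

In case (3) we may take the generators of Q in degrees ≤ −1. To see this, start with cycle generators for a basis of H_{<0}(A). Then repeatedly adjoin generators killing a basis of the kernel on homology. The map stays bijective on H₀ and H₋₁ throughout, so every new generator has degree ≤ −1.

By Corollary 5.2, Q^∨ → Q\* is a quasi-isomorphism in both cases. So the right adjoint carries 𝒜^op into the given subcategory of 𝒮. Moreover the adjunction map Q → Q\*\* → (Q^∨)\* is a quasi-isomorphism, so the restricted right adjoint is fully faithful. The left adjoint is conservative. Hence the restricted adjunction is an equivalence. ∎

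The strict model of a finite coalgebra cannot always be chosen finite-dimensional, by Efimov's example [E].

## 6. The counterexamples

### 6.1 The construction

We use a graded algebra R with one of the following two kinds of extra data. The index n runs over the positive integers.

**Type I.** R is the free associative algebra on variables v, z, xₙ, yₙ whose degrees satisfy

$$|x_n|+n|v|+|y_n|=|z|-1.$$

Let ∂ₙ be the derivation of degree −1 with ∂ₙz = xₙvⁿyₙ that kills all other variables. Put wₙ = 0.

**Type II.** R is the ordinary polynomial ring on variables xₙ, yₙ, vₙ, with |xₙ| = |yₙ| = −1 and |vₙ| = 0. The variables commute *without signs*, and we regard R only as a graded associative algebra. Put ∂ₙ = 0 and wₙ = xₙyₙvₙⁿ.

The *weight* of a monomial is its length. Let 𝔪 be the span of the monomials of positive weight. Let B be the tensor coalgebra on the suspension of 𝔪. It has a basis of words [μ₁|…|μ_p] in monomials, with p ≥ 0.

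Grade B by *excess*, defined as total weight minus p. Write B = ⊕_{σ≥0} B^σ. Deconcatenation preserves total excess.

Let b₀ be the usual bar differential. It is the coderivation with component [a|a′] ↦ (−1)^{|a|}[aa′], and it raises excess by 1.

For n ≥ 1, let bₙ be the coderivation with components

$$[\ ]\mapsto[w_n],\qquad [a]\mapsto-[\partial_na].$$

It raises excess by n+1 ≥ 2.

The coderivations bₙ, for n ≥ 0, have degree −1, square to zero and anticommute. It suffices to check this after projecting to words of length one. There it says that R is associative, that the ∂ₙ are derivations with ∂ₙ∂ₘ = 0, and that the wₙ are central.

So b = Σ_{n≥0} bₙ is a differential on B̂ = ∏_σ B^σ, the product being taken in graded vector spaces. Put

$$F^q=\prod_{\sigma\ge q}B^\sigma,\qquad B_{(r)}=\widehat B/F^{r+1}.$$

Deconcatenation gives chain maps B₍₂ᵣ₎ → B₍ᵣ₎⊗B₍ᵣ₎. These make the tower **B** = (B₍ᵣ₎) a counital coalgebra in pro-complexes, and hence in Pro(𝒟).

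**Lemma 6.1.** The underlying object of **B** in Pro(𝒟) is constant. So **B** defines an object C ∈ 𝒞. Projection to excess zero identifies H(C) with K = ker(b₀: B⁰ → B¹).

*Proof.* Free algebras and polynomial algebras are Koszul: Tor_p^R(k,k) is concentrated in weight p. The signs due to the homological grading do not affect this, since they can be removed by rescaling basis words. Thus (B, b₀) is exact in positive excess.

It follows that

(∗) for q ≥ 1, every b-cycle in F^q is the boundary of an element of F^{q−1}.

Indeed, the term of lowest excess of such a cycle is a b₀-cycle, hence a b₀-boundary. Subtract the corresponding b-boundary and repeat. The corrections converge in B̂.

By (∗), the transition maps of the tower (F^{r+1}) vanish on homology. Over a field they are therefore null, so this tower is zero in Pro(𝒟). Hence B̂ → **B** is an equivalence in Pro(𝒟). Since 𝒟 → Pro(𝒟) is monoidal and fully faithful, **B** defines an object of 𝒞.

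Projection gives a map H(B̂) → K, which is injective by (∗) with q = 1. If c ∈ K, then bc is a cycle in F². So bc = bc′ for some c′ ∈ F¹, and c − c′ is a cycle projecting to c. ∎

The dual algebra C\* is represented by the dg algebra

$$A=\operatorname{colim}_r B_{(r)}^{\,*}=\bigoplus_\sigma (B^\sigma)^*.$$

To see this, extend the lax monoidal duality functor to pro-objects by filtered colimits, both for complexes and for 𝒟. The two extensions are compatible, because filtered colimits of complexes are homotopy colimits.

For a monomial μ ∈ 𝔪, let e_μ ∈ A be the functional "coefficient of [μ]". It has degree −|μ|−1. Write ⟨a, μ⟩ for the coefficient of μ in a. Dualizing b gives

$$de_\mu=\sum_{\mu'\mu''=\mu}\pm\, e_{\mu'}e_{\mu''}\ \pm\sum_{n,\nu}\langle\partial_n\nu,\mu\rangle\, e_\nu\ \pm\sum_n\langle w_n,\mu\rangle\,1.\tag{5}$$

Here μ′, μ″ and ν are monomials in 𝔪, and all sums are finite. The signs in the first sum depend only on |μ′| and |μ″|. The other two signs depend only on |μ|.

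**Lemma 6.2.** Let G be a dg algebra and let u: C\* → G be a map in Alg(𝒟). Then there are elements g_μ ∈ G, of degree −|μ|−1, that satisfy (5). If e_μ is a cycle, then [g_μ] = H(u)[e_μ].

*Proof.* Up to sign, the products of the e_μ are the functionals dual to the basis words of B. So the e_μ freely generate a graded subalgebra A₀ ⊂ A.

By (5), de_μ involves only generators of smaller weight. Hence A₀ is a cell algebra. The restriction of u to A₀ is therefore represented by a map of dg algebras g: A₀ → G. Put g_μ = g(e_μ). ∎

### 6.2 Proof of Theorem C

Take data of Type I. Then H(C) = K has the basis [ ], [v], [z], [xₙ], [yₙ]. The cycle e_z represents a nonzero functional on H(C).

We prove the following claim, which implies that C is not rectifiable.

*For every dg coalgebra E and every map ΦE → C, the functional e_z vanishes on the image of H(E).*

Apply Lemma 6.2 to the dual map C\* → E\*. Let ζ ∈ E be a homogeneous cycle, and put c = g_z(ζ). We must show that c = 0.

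Write the coproduct of ζ as a finite sum of homogeneous terms,

$$\Delta\zeta=\sum_{j=1}^r\zeta'_j\otimes\zeta''_j.$$

Take μ = xᵢvⁿy_l, with i, l ≥ 1 and n ≥ 0, and evaluate equation (5) for g_μ on ζ. The left side vanishes because ζ is a cycle. The monomial μ occurs in some ∂ₘν only if ν = z and i = l = n = m. Therefore

$$\sum_{j=1}^r\ \sum_{a+a'=n}\pm\, g_{x_iv^a}(\zeta'_j)\;g_{v^{a'}y_l}(\zeta''_j)=\begin{cases}\pm c&\text{if } i=l=n,\\0&\text{otherwise.}\end{cases}\tag{6}$$

In a nonzero term on the left, the degrees of both monomials are determined by j. So its sign is some εⱼ depending only on j. The sign on the right is independent of n, since |xₙvⁿyₙ| = |z|−1.

Fix N > r. Define an N×r matrix P and an r×N matrix P′ over k[[t]] by

$$P_{ij}=\sum_{a\ge0}g_{x_iv^a}(\zeta'_j)\,t^a,\qquad P'_{jl}=\varepsilon_j\sum_{a\ge0}g_{v^ay_l}(\zeta''_j)\,t^a.$$

Equation (6) says that

$$PP'=\pm c\cdot\mathrm{diag}(t,t^2,\dots,t^N).$$

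The left side has rank at most r < N over k((t)). So c = 0, which proves the claim.

It remains to choose the degrees. A variable of degree d contributes a homology class of degree d+1, and the empty word contributes one class of degree 0. The following choices give the three cases.

| Case | deg v | deg xₙ | deg yₙ | deg z |
|---|---|---|---|---|
| (a) | 0 | −1 | −1 | −1 |
| (b) | −1 | ⌊n/2⌋ | ⌈n/2⌉ | 1 |
| (c) | 0 | 1 | 1 | 3 |

This proves Theorem C. ∎

### 6.3 Proof of Theorem D

Take data of Type II. The space B⁰ has countable dimension and lies in degrees ≥ 0. Its subspace K contains the empty word. So C is nonzero and has homology of the stated form.

*Finite sources.* Suppose that E is finite and nonzero, and that there is a map E → C. Put M = H(E\*), of dimension r ≥ 1. The left regular representation gives a map in Alg(𝒟)

$$C^*\to E^*\to \mathrm{End}_k(E^*)\simeq\mathrm{End}_k(M).$$

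The last algebra has zero differential. Apply Lemma 6.2, and write the elements g_μ as matrices in a homogeneous basis of M. Define power series without constant term by

$$a_j=\sum_\mu (g_\mu)_{1j}\,\mu,\qquad a'_j=\sum_\mu (g_\mu)_{j1}\,\mu\qquad(1\le j\le r).$$

Take the (1,1) entry of equation (5). In a nonzero product (g_{μ′})₁ⱼ(g_{μ″})ⱼ₁, the degrees of μ′ and μ″ are determined by j, and hence so is the sign. All the wₙ have the same degree. We obtain

$$\sum_{n\ge1}x_ny_nv_n^{\,n}=\sum_{j=1}^r\pm\,a_ja'_j.\tag{7}$$

Fix N > 2r, and set all variables of index greater than N equal to zero. In the power series ring on the remaining 3N variables, let J be the ideal generated by the aⱼ and the a′ⱼ. It is a proper ideal with 2r generators. By Krull's height theorem, it has height at most 2r.

Differentiating (7) with respect to xₙ shows that yₙvₙⁿ ∈ J for every n ≤ N. These N elements form a regular sequence. So J has height at least N, a contradiction.

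*Rectifiable sources.* Let E be a dg coalgebra with a map ΦE → C. Every finite-dimensional dg subcoalgebra of E maps to C, so it is acyclic by the previous step. By (S1), E is acyclic.

*Generation.* Consider the class of objects of 𝒞 that are zero or admit no map to C. It contains all finite and all rectifiable objects, and it does not contain C.

This class is closed under colimits. Indeed, if a colimit of such objects maps to C, then every term maps to C. Every term is then zero, and so is the colimit.

Hence the finite and rectifiable objects do not generate 𝒞 under colimits. By Corollary 3.2, compact objects are finite. So 𝒞 is not compactly generated. ∎
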